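\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}

\title[Zariski equisingularity by a differential equation]
{Zariski equisingularity of surface singularities in $\C^3$ by a differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Zariski equisingularity, surface singularities, multiplicity sequence}
\subjclass[2010]{32S15, 14B05, 32S25}

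\begin{document}

\begin{abstract}
Parusi\'nski and P\u aunescu proved that generic Zariski equisingularity of a family of surface singularities in $\C^3$, isolated or not, is equivalent to the constancy of its multiplicity sequence. We give a short self-contained proof. Polar wedges are replaced by a first order differential equation for the roots of the discriminant, which shows that the multiplicity sequence is a minimum over all systems of coordinates.
\end{abstract}

\maketitle

Zariski's theory of equisingularity \cite{Za79} studies a hypersurface through the discriminants of successive generic projections. These projections are not linear, and comparing them with linear ones is a basic difficulty of the theory. For families of isolated surface singularities in $\C^3$, Brian\c con and Henry \cite{BH80} overcame it by characterizing generic equisingularity through numerical analytic invariants. Arbitrary surface singularities in $\C^3$ were treated by Parusi\'nski and P\u aunescu. In \cite{PP24} they introduced $\nu$-transverse systems of coordinates and proved them to be sufficiently generic. In \cite{PP26} they used such systems to attach to a surface germ $V$ a quadruple of integers $\mult^*(V)$, the multiplicity sequence, and obtained the following theorem. The definitions are recalled in Section \ref{sec:defs}.

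\begin{thm}[\cite{PP26}]\label{thm:main}
The multiplicity sequence is an analytic invariant of reduced surface germs in $(\C^3,0)$. For an analytic family $V_t=f_t\inv(0)$, $t\in(\C^l,0)$, of such germs, the three conditions below are equivalent.
\begin{enumerate}[label=(\roman*)]
\item A generic linear change of the coordinates $x,y,z$ makes the family $\nu$-transverse Zariski equisingular.
\item A generic change of the coordinates $x,y,z$ makes the family Zariski equisingular.
\item $\mult^*(V_t)$ does not depend on $t$.
\end{enumerate}
\end{thm}

The proof in \cite{PP26} rests on \cite[Theorem 4.6]{PP24}, a stability theorem under deformations of the coordinates, which is proved by parameterizing families of polar curves and their neighbourhoods, the polar wedges. It also uses the passage from global to local parameters of \cite[Proposition 3.7]{PP24} and Zariski's theorem that equisingularity implies equimultiplicity.

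The proof in this note quotes none of these results. Its main tools are Weierstrass preparation and the Newton--Puiseux theorem. In Section \ref{sec:order} we attach a quadruple $M$ to \emph{every} system of coordinates. For elementary reasons $M$ is semicontinuous, and its constancy expresses Zariski equisingularity in those coordinates. In Section \ref{sec:min} we show that the $\nu$-transverse systems are exactly those that minimize $M$. Thus $\mult^*=\min M$ is an invariant, and the equivalences follow in a few lines, see Section \ref{sec:proof}.

The substantial step is in Section \ref{sec:deform}, and it concerns a single surface. Move the coordinates with a parameter $s$ and project along $(0,b,1)$. Then every root $y=\eta(x,b,s)$ of the discriminant solves the same Hamilton--Jacobi equation
\[
\partial_s\eta=\xi_1(x,\eta,-\partial_b\eta,b,s)\,\partial_x\eta-\xi_2(x,\eta,-\partial_b\eta,b,s).
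\]
The difference of two roots therefore solves a linear equation, and expanding in powers of $s$ shows that it is divisible by its value at $s=0$. So contacts between roots do not change.

\begin{rmk}
Several ingredients are borrowed. The statement of Proposition \ref{prop:deform} is a special case of \cite[Theorem 4.6]{PP24}; the contribution here is its proof. The first identity in \eqref{eq:HJ} is due to Brian\c con and Henry \cite[p.~278]{BH80} and Teissier \cite[p.~465]{Te82}, see \cite[Section 3]{PP23} for non-isolated singularities. It is also the starting point of the polar wedge method. The rational dependence behind Lemma \ref{lem:semi} is used in \cite{Za79} and \cite[Section 3.3]{PP24}, and the use of semicontinuity for (iii)$\Rightarrow$(i) follows \cite{PP26}. The recursion on powers of $s$ is the formal part of the Cauchy--Kovalevskaya argument.
\end{rmk}

\section{Zariski equisingular families}\label{sec:defs}

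For a monic polynomial $Q$ we write $D^j_Q$ for its generalized discriminants, and $\ind(Q)$ for the least $j$ with $D^j_Q\neq0$. What we need about them is in the Appendix.

\subsection{Families of plane curve singularities}
Let $u$ be one variable and $t$ a set of parameters. Call a Weierstrass polynomial $Q\in\C\{u,t\}[v]$ \emph{equisingular} if $Q=1$, or if
\[
Q|_{u=v=0}\equiv0\qquad\text{and}\qquad D_Q^{\ind(Q)}=u^r\cdot\text{unit}\quad\text{for some } r\ge0 .
\]
This is Zariski's discriminant criterion. When the $v$-axis is transverse to the curve $Q|_{t=0}=0$, it is equivalent to the equisingularity of the family of plane curve germs $Q=0$, see \cite{Za65} and \cite[Section 3.1]{PP24}. Equisingularity of plane curves will be used only in this form. The next lemma is classical.

\begin{lem}\label{lem:roots}
Let $Q$ be equisingular of degree $n$.
\begin{enumerate}
\item $Q|_{u=0}=v^n$.
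\item If $Q|_{t=0}$ has multiplicity $n$ at the origin, then the roots of $Q$ belong to $u\,\C\{u^{1/e},t\}$ for some $e\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $n\ge1$. Over $\{0<|u|<\varepsilon,\ |t|<\varepsilon\}$ the number of distinct roots is constant. They form an unramified covering, which becomes trivial after extracting a root of $u$. Being bounded, the roots $v_1,\dots,v_n$ belong to $\C\{u^{1/e},t\}$. A nonzero difference $v_j-v_k$ vanishes at the origin and divides $u^r$, by \eqref{eq:gendisc}. Hence it equals $u^\kappa\cdot$unit with $\kappa>0$. So all roots coincide on $u=0$, where one of them is zero. This gives (1).

Under the hypothesis of (2) the roots are $O(u)$ at $t=0$, so each $\kappa$ is at least $1$. The sum of the roots lies in $\C\{u,t\}$ and is divisible by $u$, by (1). Therefore $u$ divides $nv_j=\sum_k v_k+\sum_k(v_j-v_k)$.
\end{proof}

\subsection{Families of surface singularities}
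A \emph{family} is a series $f=f_t(x,y,z)\in\C\{x,y,z,t\}$ such that each $f_t$ is reduced and $f_t(0)=0$. If $f$ is regular in $z$, let $W_f$ be its Weierstrass polynomial in $z$ and $D_f\in\C\{x,y,t\}$ the discriminant of $W_f$. If moreover $D_f$ is regular in $y$, let $P_f\in\C\{x,t\}[y]$ be its Weierstrass polynomial, with $P_f=1$ when $D_f$ is a unit. The same notation applies to a single germ.

\begin{defn}\label{def:ZE}
The family $f$ is \emph{Zariski equisingular} in the coordinates $x,y,z$ if $P_f$ is defined and equisingular.
\end{defn}

The condition $P_f|_{x=y=0}\equiv0$ says that the discriminant loci are a family of germs at the origin. It is explicit in \cite[Sections 3.1 and 3.2]{PP24} and understood in \cite{PP26}. It excludes families such as $z(z+y-t)$, whose singular locus leaves the origin.

A \emph{change of coordinates} is an analytic automorphism $\varphi$ of $(\C^3,0)$; it replaces $f_t$ by $f_t\circ\varphi$. A property holds for a \emph{generic} change if there is a nonzero polynomial, in finitely many Taylor coefficients of $\varphi$, whose non-vanishing implies the property. This is Zariski's ``almost all'', see \cite[Proposition 5.3]{Za79} and \cite[Section 2]{PP24}. A \emph{generic linear} change is one in a nonempty Zariski open subset of $GL_3(\C)$.

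\subsection{$\nu$-transverse systems of coordinates}
For $g\in\C\{x,y,z\}$ put
\[
g^b(x,y,z)=g(x,y+bz,z).
\]
The discriminant of $g^b$ is that of $g$ for the projection $(x,y,z)\mapsto(x,y-bz)$.

\begin{defn}[\cite{PP24,PP26}]\label{def:nu}
Let $g$ be reduced, $g(0)=0$, and $V=g\inv(0)$. The coordinates are \emph{$\nu$-transverse} for $g$ if
\begin{equation}\label{eq:transverse}
\ord_z g(0,0,z)=\mult_0 g,\qquad \ord_y D_g(0,y)=\mult_0D_g,
\end{equation}
and the family $g^b$, $b\in(\C,0)$, is Zariski equisingular. In such coordinates the \emph{multiplicity sequence} is
\[
\mult^*(V)=\bigl(\mult_0g,\ \mult_0D_g,\ i,\ \mult_0D^i_{P_g}\bigr),\qquad i=\ind(P_g).
\]
A family $f_t$ is \emph{$\nu$-transverse Zariski equisingular} if the coordinates are $\nu$-transverse for $f_0$ and the family $f_t^b$, with parameters $(b,t)$, is Zariski equisingular.
\end{defn}

The existence of $\nu$-transverse coordinates, and the independence of $\mult^*(V)$ of their choice, are proved in Corollary \ref{cor:min}.

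\section{The order sequence}\label{sec:order}

\begin{defn}
The \emph{order sequence} of a germ $g\in\C\{x,y,z\}$ with $g(0)=0$ is $M(g)=(d,N,i,r)$, where
\[
d=\ord_zg(0,0,z),\quad N=\ord_yD_g(0,y),\quad i=\ind(P_g),\quad r=\ord_xD^i_{P_g}.
\]
If $d$ or $N$ is infinite, the later entries are set to $\infty$. Otherwise $M(g)$ is called \emph{finite}.
\end{defn}

We compare these sequences lexicographically. This is a well-ordering.

\begin{lem}\label{lem:semi}
If $M(g)$ is finite, there is a polynomial $c(h)$ in finitely many Taylor coefficients of a germ $h$, $h(0)=0$, such that $c(g)\ne0$ and
\[
c(h)\neq0\ \Longrightarrow\ M(h)\le M(g).
\]
In particular, in a family with $f_0=g$ we have $M(f_t)\le M(f_0)$ for small $t$.
\end{lem}

\begin{proof}
Write $M(g)=(d,N,i,r)$ and let $c_1(h)$ be the coefficient of $z^d$ in $h$. Consider the germs $h$ for which $M(h)$ begins with $d$. Weierstrass preparation expresses each Taylor coefficient of $W_h$, hence of $D_h$, as a universal polynomial in $1/c_1$ and finitely many coefficients of $h$. Let $c_2$ be the numerator of the coefficient of $y^N$ in $D_h$. Likewise, when $M(h)$ begins with $d,N$, each coefficient of $D^i_{P_h}$ is a universal polynomial in $1/(c_1c_2)$ and finitely many coefficients of $h$. Let $c_3$ be the numerator of the coefficient of $x^r$, and put $c=c_1c_2c_3$. Then $c(g)\ne0$. If $c(h)\neq0$, the first entry of $M(h)$ that differs from the corresponding entry of $M(g)$, if any, is smaller.
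\end{proof}

\begin{lem}\label{lem:ZE}
A family $f$ is Zariski equisingular if and only if $M(f_t)$ is finite and constant for small $t$. In that case, with $d=\deg W_f$ and $N=\deg P_f$,
\begin{equation}\label{eq:nosplit}
W_f|_{x=y=0}=z^d,\qquad P_f|_{x=0}=y^N .
\end{equation}
\end{lem}

\begin{proof}
Let $f$ be Zariski equisingular. Lemma \ref{lem:roots}(1) gives the second equality in \eqref{eq:nosplit}. So $W_f|_{x=0}$ has discriminant $y^N\cdot$unit, and the same lemma gives the first. By \eqref{eq:nosplit}, fixing a small value of $t$ in $W_f$ and $P_f$ yields $W_{f_t}$ and $P_{f_t}$. Hence $M(f_t)=(d,N,i,r)$, where $i=\ind(P_f)$ and $D^i_{P_f}=x^r\cdot$unit.

Conversely, suppose $M(f_t)=(d,N,i,r)$ for all small $t$. The constancy of $d$ gives the first equality in \eqref{eq:nosplit}, so $D_f$ specializes to $D_{f_t}$. The constancy of $N$ gives the second, so $P_f$ specializes to $P_{f_t}$. Thus $D^j_{P_f}=0$ for $j<i$, and $D^i_{P_f}$ has order $r$ in $x$ for each $t$. This means $D^i_{P_f}=x^r\cdot$unit.
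\end{proof}

\section{Deformation of a $\nu$-transverse system of coordinates}\label{sec:deform}

\begin{prop}\label{prop:deform}
Let the coordinates be $\nu$-transverse for $g$, and let $\varphi_s$, $s\in(\C,0)$, be an analytic family of changes of coordinates with $\varphi_0=\id$. Then $M(g\circ\varphi_s)=M(g)$ for small $s$.
\end{prop}

\begin{proof}
Put
\[
\Phi(x,y,z,b,s)=\varphi_s(x,y+bz,z),\qquad F=g\circ\Phi .
\]
By Lemma \ref{lem:ZE} it suffices to show that $F$, with parameters $(b,s)$, is Zariski equisingular. By hypothesis $F|_{s=0}=g^b$ is so. In particular $W=W_F$ and $P=P_F$ are defined, and $P|_{s=0}$ is equisingular. We may assume $P\neq1$.

\smallskip
\emph{Step 1. The roots as series in $s$.}
Let $K$ be the field of formal Puiseux series in $b$ over $\C$, and $L$ the field of formal Puiseux series in $x$ over $K$. Both are algebraically closed. Let $A\subset L$ be the ring of series of order $\geq0$ in $x$, so that $\C\{x,b,s\}\subset A[[s]]$. The derivations $\partial_b,\partial_x$ act termwise on $L$. Since a nonzero principal ideal of $A$ has the form $x^\kappa A$,
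\begin{equation}\label{eq:stable}
\text{every principal ideal of $A$ is stable under $\partial_b$ and $x\partial_x$.}
\end{equation}

By the Newton--Puiseux theorem the roots of $P$ lie in $B=L[[s^{1/e}]]$ for some $e$. A superscript $0$ will denote the constant term in $s$. If $\eta$ is a root of $P$, then $\eta^0$ is a root of $P|_{s=0}$. So \eqref{eq:transverse} and Lemma \ref{lem:roots}(2) give
\begin{equation}\label{eq:initial}
\eta^0\in xA .
\end{equation}

A series $H\in\C\{x,y,z,b,s\}$ can be evaluated at $p=(x,\eta,\zeta)$ for any $\eta,\zeta\in B$ whose constant terms have positive order in $x$. Namely, form $H(x,\eta^0+Y,\zeta^0+Z,b,s)\in A[[Y,Z,s]]$ and put $Y=\eta-\eta^0$, $Z=\zeta-\zeta^0$. The map $H\mapsto H(p)\in B$ is a ring homomorphism and obeys the chain rule. It takes values in $A[[s]]$ if $\eta,\zeta\in A[[s]]$.

Fix a root $\eta$ of $P$. The monic polynomial $W(x,\eta,z,b,s)\in B[z]$ has zero discriminant. After enlarging $e$, it has a multiple root $\zeta\in B$. At $s=0$ this polynomial is congruent to a power of $z$ modulo $xA$, by \eqref{eq:initial} and by \eqref{eq:nosplit} for $g^b$. So $\zeta^0$ has positive order, and $p=(x,\eta,\zeta)$ satisfies
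\[
F(p)=F_z(p)=0 .
\]

\smallskip
\emph{Step 2. The differential equation.}
Gradients and Jacobians are taken with respect to $x,y,z$. Let $J$ be the Jacobian matrix of $\Phi$, which is invertible, and let $\xi=(\xi_1,\xi_2,\xi_3)=J\inv\partial_s\Phi$. The $\xi_j$ lie in the ideal $(x,y,z)$, because $\varphi_s(0)=0$. We claim that
\begin{equation}\label{eq:HJ}
\zeta=-\partial_b\eta,\qquad \partial_s\eta=\xi_1(p)\,\partial_x\eta-\xi_2(p).
\end{equation}

For $h\in\C\{x,y,z\}$, the series $H=h\circ\Phi$ satisfies $H_b=zH_y$ and $H_s=\nabla H\cdot\xi$. Consider the prime ideal $\mathfrak p=\{h:(h\circ\Phi)(p)=0\}$, which contains $g$. For $h\in\mathfrak p$, differentiating $H(p)=0$ in $x$, $b$ and $s$ shows that $\nabla H(p)$ annihilates the vectors
\begin{equation}\label{eq:vectors}
\begin{gathered}
(1,\ \partial_x\eta,\ \partial_x\zeta),\qquad (0,\ \partial_b\eta+\zeta,\ \partial_b\zeta),\\
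\bigl(\xi_1(p),\ \partial_s\eta+\xi_2(p),\ \partial_s\zeta+\xi_3(p)\bigr),
\end{gathered}
\end{equation}
whose entries lie in the fraction field of $B$.

These vectors are annihilated by a nonzero covector of the form $(\omega_1,\omega_2,0)$. Indeed, if $\nabla F(p)\ne0$, take $\nabla F(p)$. Otherwise $\mathfrak p$ contains $g$ and its partial derivatives. Since $g$ is reduced, $\mathfrak p$ is then the ideal of an irreducible curve or of the origin. By generic smoothness there are $h_1,h_2\in\mathfrak p$ with a $2\times2$ Jacobian minor outside $\mathfrak p$. The two covectors $\nabla(h_j\circ\Phi)(p)$ are then independent, and a nontrivial combination of them has zero last entry.

The first vector in \eqref{eq:vectors} shows that this covector is proportional to $(-\partial_x\eta,1,0)$. The other two now give \eqref{eq:HJ}.

\smallskip
\emph{Step 3. Every root $\eta$ lies in $xA[[s]]$.}
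Suppose not, and let $as^\lambda$ be the first nonzero term of $\eta$ such that $\lambda\notin\N$ or $a\notin xA$. By \eqref{eq:initial}, $\lambda>0$. Let $\tilde\eta\in xA[s]$ be the sum of the earlier terms, and put $\tilde p=(x,\tilde\eta,-\partial_b\tilde\eta)$. By \eqref{eq:HJ},
\[
\partial_s\eta\equiv\xi_1(\tilde p)\,\partial_x\tilde\eta-\xi_2(\tilde p)\pmod{s^\lambda B}.
\]
The entries of $\tilde p$ lie in $xA[[s]]$, hence so do the $\xi_j(\tilde p)$, and so does the right-hand side. The left-hand side contains the term $\lambda as^{\lambda-1}$. Therefore $\lambda\in\N$ and $a\in xA$, a contradiction.

\smallskip
\emph{Step 4. The difference $w=\eta-\eta'$ of two roots lies in $w^0A[[s]]$.}
Let $p,p'$ be the points attached to $\eta,\eta'$. By \eqref{eq:HJ}, $p-p'=(0,w,-\partial_bw)$ and
\[
\partial_sw=\xi_1(p)\,\partial_xw+\bigl(\xi_1(p)-\xi_1(p')\bigr)\partial_x\eta'-\bigl(\xi_2(p)-\xi_2(p')\bigr).
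\]
By Step 3, $\xi_1(p)\in xA[[s]]$ and $\partial_x\eta'\in A[[s]]$. Taking divided differences of $\xi_j$ shows that $\xi_j(p)-\xi_j(p')$ lies in the ideal of $A[[s]]$ generated by the entries of $p-p'$. Hence
\[
\partial_sw=\alpha\,w+\beta\,\partial_bw+\gamma\,x\partial_xw\qquad\text{with }\alpha,\beta,\gamma\in A[[s]].
\]
Write $w=\sum_jw_js^j$, so $w_0=w^0$. The equation expresses $(j+1)w_{j+1}$ as an $A$-linear combination of the $w_k$, $\partial_bw_k$, $x\partial_xw_k$ with $k\le j$. By \eqref{eq:stable} and induction, every $w_j$ lies in $w_0A$.

\smallskip
\emph{Step 5. Conclusion.}
By Step 3, $P|_{x=y=0}\equiv0$. By Step 4, two roots of $P$ are equal if and only if their constant terms are equal. So $P$ and $P|_{s=0}$ have the same index $i$. We know that $D^i_P|_{s=0}=x^r\cdot$unit for some $r$. Step 4 and formula \eqref{eq:gendisc} then give $D^i_P\in x^rA[[s]]$. Thus $x^r$ divides $D^i_P$ in $\C\{x,b,s\}$. The quotient is a unit, since it is one at $s=0$. Hence $P$ is equisingular.
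\end{proof}

\section{The multiplicity sequence as a minimum}\label{sec:min}

In this section $g$ is reduced, $g(0)=0$, and $V=g\inv(0)$.

\begin{prop}\label{prop:min}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item the coordinates are $\nu$-transverse for $g$;
\item $M(g)\le M(g\circ\varphi)$ for every change of coordinates $\varphi$;
\item $M(g)\le M(g\circ\varphi)$ for every linear change of coordinates $\varphi$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (b) implies (c).

Assume (c). The first entry of $M(g)$ is at least $\mult_0g$, and this value is attained after a linear change. So it equals $\mult_0g$. A linear change of $x,y$ alone preserves the first entry and acts on $D_g\neq0$ by the same substitution. So the second entry equals $\mult_0D_g$. Thus \eqref{eq:transverse} holds and $M(g)$ is finite. For small $b$ we have $M(g^b)\le M(g)$ by Lemma \ref{lem:semi}, with equality by (c). Lemma \ref{lem:ZE} now gives (a).

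Assume (a), and choose $\varphi$ with $M(g\circ\varphi)$ least possible. This sequence is finite, by the previous paragraph applied to $g\circ\varphi$. Let $c$ be the polynomial of Lemma \ref{lem:semi} for $g\circ\varphi$, and put $\varphi_s=(1-s)\id+s\varphi$. Then $c(g\circ\varphi_s)$ is a polynomial in $s$. It is nonzero at $s=1$, hence at all small $s\ne0$. For such $s$ the map $\varphi_s$ is a change of coordinates, and Proposition \ref{prop:deform} gives
\[
M(g)=M(g\circ\varphi_s)\le M(g\circ\varphi).
\]
This proves (b).
\end{proof}

\begin{cor}\label{cor:min}
\leavevmode
\begin{enumerate}
\item There is a polynomial $c_g(\varphi)$ in finitely many Taylor coefficients of $\varphi$, not identically zero on $GL_3(\C)$, such that the coordinates are $\nu$-transverse for $g\circ\varphi$ whenever $\varphi$ is a change of coordinates with $c_g(\varphi)\ne0$.
\item In every $\nu$-transverse system of coordinates,
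\[
\mult^*(V)=\min_\varphi M(g\circ\varphi).
\]
In particular $\mult^*(V)$ is an analytic invariant of $V$.
\end{enumerate}
\end{cor}

\begin{proof}
Choose $\ell\in GL_3(\C)$ minimizing $M(g\circ\ell)$. By Proposition \ref{prop:min} this value is finite and is the minimum over all changes of coordinates. Take $c$ from Lemma \ref{lem:semi} for $g\circ\ell$ and put $c_g(\varphi)=c(g\circ\varphi)$. Then $c_g(\ell)\neq0$. If $c_g(\varphi)\ne0$, then $M(g\circ\varphi)$ is minimal, and (1) follows from the proposition.

In a $\nu$-transverse system $\mult^*$ coincides with $M$ by \eqref{eq:transverse}, and $M$ is minimal by the proposition. Multiplying $g$ by a unit does not affect $M$. This gives (2).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The invariance of $\mult^*$ is Corollary \ref{cor:min}(2).

Assume (iii). Let $\varphi$ be any change of coordinates with $c_{f_0}(\varphi)\ne0$, and put $g_t=f_t\circ\varphi$. The coordinates are $\nu$-transverse for $g_0$. For small $(b,t)$, Corollary \ref{cor:min} and Lemma \ref{lem:semi} give
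\begin{equation}\label{eq:squeeze}
\mult^*(V_t)\le M(g_t^b)\le M(g_0)=\mult^*(V_0).
\end{equation}
By (iii) these are equalities. By Lemma \ref{lem:ZE}, both $g_t^b$ and $g_t$ are Zariski equisingular. Since $c_{f_0}$ is not identically zero on $GL_3(\C)$, this proves (i) and (ii).

Assume (i) or (ii). Let $E_n$ be the vector space of polynomial maps $(\C^3,0)\to(\C^3,0)$ of degree at most $n$. For a suitable $n\geq1$, equal to $1$ in case (i), there is a nonempty Zariski open set $U\subset E_n$ of changes of coordinates that make the family Zariski equisingular. Take any sequence of small parameter values $t_k\to0$, with $t_0=0$. None of the polynomials $c_{f_{t_k}}$ vanishes identically on $E_n$. By Baire's theorem there is $\varphi\in U$ at which none of them vanishes. By Corollary \ref{cor:min} and Lemma \ref{lem:ZE}, for large $k$,
\[
\mult^*(V_{t_k})=M(f_{t_k}\circ\varphi)=M(f_0\circ\varphi)=\mult^*(V_0).
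\]
As the sequence was arbitrary, (iii) holds.
\end{proof}

\begin{rmk}
Two further statements of \cite{PP26} come with the proof. First, \eqref{eq:squeeze} does not use (iii), so $\mult^*(V_t)\le\mult^*(V_0)$ for small $t$ in every family. Second, to deduce (iii) from (i) we used only Zariski equisingularity after a generic linear change. Since (iii) is intrinsic, this weaker property in one system of coordinates implies (i) in every system.
\end{rmk}

\section*{Appendix. Generalized discriminants}

Let $Q=\prod_{k=1}^n(v-v_k)$ have its roots in a domain of characteristic zero. For $1\le j\le n$ put
\[
D^j_Q=\sum_{\substack{S\subset\{1,\dots,n\}\\ |S|=n-j+1}}\ \prod_{\substack{k,k'\in S\\ k<k'}}(v_k-v_{k'})^2,
\]
and put $D^1_Q=1$ if $Q=1$; see \cite[Appendix IV]{Wh72}. By symmetry, $D^j_Q$ is a universal polynomial in the coefficients of $Q$, and $D_Q^1$ is the usual discriminant.

Suppose the distinct roots are $v_1,\dots,v_m$, with multiplicities $n_1,\dots,n_m$. A set $S$ contributes only if the roots it indexes are pairwise distinct. There is no such set of size greater than $m$, and there are $n_1\cdots n_m$ of size $m$. Hence
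\begin{equation}\label{eq:gendisc}
\ind(Q)=n-m+1,\qquad D_Q^{\ind(Q)}=n_1\cdots n_m\prod_{1\le k<k'\le m}(v_k-v_{k'})^2. \tag{A.1}
\end{equation}

\end{document}
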